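\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\gen}{\mathcal{L}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\nnz}{\mathrm{nnz}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\inprod}[2]{\left\langle#1,#2\right\rangle}

\title{One Potential for Accelerated $\ell_\infty$ Regression\\ and Approximate Maximum Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Sidford and Tian on $\ell_\infty$ regression over a box. Suppose $A\in\R^{n\times m}$ has at most $c$ nonzero entries per column, and some optimizer has squared $\ell_2$ norm at most $s$. We reach additive error $\eps$ in time $\tO(mc+c\sqrt{s\min(m,n)}\norm{A}_\infty/\eps)$, which is never more than their bound. The algorithm takes coordinate steps at random times. Its accuracy and its number of steps follow from one inequality for one potential, and a binary heap suffices to implement it. The proof needs no proximal subproblems, extragradient steps, or change of norm.

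The same algorithm finds an $\eps$-approximate maximum flow in an undirected graph in time $\tO(m+\sqrt{ns}/\eps)$. Sidford and Tian announced this runtime in the conference version of their paper, and later weakened it to $\tO(m+\max(n,\sqrt{ns})/\eps)$, which they proved with a separate algorithm.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In \emph{$\ell_\infty$ regression}, one is given a linear system and looks for a point whose largest residual is as small as possible. We study the version in which the point must lie in a box.

\begin{definition}[Box-constrained $\ell_\infty$ regression]
\label{def:problem}
Given $A\in\R^{n\times m}$ and $b\in\R^n$, let
\[\OPT:=\min_{x\in[-1,1]^m}\norm{Ax-b}_\infty.\]
An $\eps$-approximate minimizer is a point $x\in[-1,1]^m$ with $\norm{Ax-b}_\infty\le\OPT+\eps$.
\end{definition}

Suppose each column of $A$ has at most $c$ nonzero entries, and we are given $s\in(0,m]$ such that some optimizer $x^*$ has $\norm{x^*}_2^2\le s$. The choice $s=m$ is always valid. The main theorem of Sidford and Tian \cite[Theorem 1.2]{ST18} says that a randomized algorithm finds an $\eps$-approximate minimizer in time\footnote{Their statement is printed with $\norm{x^*}_2\le s$. Their proof and the rest of their paper use $s=\norm{x^*}_2^2$, and their algorithm, like ours, takes $s$ as a parameter. Numbered references to \cite{ST18} are to the revised arXiv version.}
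\begin{equation}
\label{eq:st}
\tO\left(mc+\frac{\big(\min(m,n)+\sqrt{m\min(n,s)}\big)\,c\norm{A}_\infty}{\eps}\right).
\end{equation}
The coefficient of $1/\eps$ here can be much smaller than the size of the input. The purpose of this paper is to prove this theorem simply.

\subsection{Regression results}

We prove the following in Section~\ref{sec:regression}, using only calculus and elementary probability.

\begin{theorem}[Accelerated regression over a box]
\label{thm:main}
Given $A,b,s$ as above and $\eps>0$, an $\eps$-approximate minimizer can be found with high probability in time
\[\tO\left(mc+\frac{\sqrt{s\min(m,n)}\;c\norm{A}_\infty}{\eps}\right).\]
\end{theorem}

Because $s\le m$, we have $s\min(m,n)\le m\min(n,s)$. So Theorem~\ref{thm:main} implies \eqref{eq:st} for all values of the parameters. Its coefficient of $1/\eps$ is smaller whenever $n$ and $s$ are both much less than $m$.

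\subsection{Maximum flow results}

Consider an undirected graph with $n$ vertices, $m$ edges, polynomially bounded capacities $u$, a source and a sink. The \emph{congestion vector} of a flow $f$ has entries $f_e/u_e$. An \emph{$\eps$-approximate maximum flow} is a feasible flow whose value is at least $1-\eps$ times the maximum. The standard reduction to regression, carried out in Section~\ref{sec:flow}, gives the following.

\begin{theorem}[Approximate maximum flow]
\label{thm:flow}
Given an upper bound $s\le m$ on the squared $\ell_2$ norm of the congestion vector of some maximum flow, an $\eps$-approximate maximum flow can be found with high probability in time $\tO(m+\sqrt{ns}/\eps)$.
\end{theorem}

This implies the bound $\tO(m+\max(n,\sqrt{ns})/\eps)$ of \cite[Theorem 1.4]{ST18}. It also recovers the bound claimed in the conference version of that paper, which was withdrawn after Quanrud found an error in its proof \cite[Section 1.4]{ST18}.

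\subsection{Previous work}
\label{ssec:previous}

\noindent{\bf Algorithms for $\ell_\infty$ regression.}
Smoothing \cite{Nes05} gives either an $\eps^{-2}$ rate or an $\eps^{-1}$ rate with a loss in the dimension. Sherman \cite{She17} introduced area convexity and obtained the runtime $\tO(\nnz(A)\norm{A}_\infty/\eps)$. His method has since been simplified and sharpened \cite{CST21,JT23}. These algorithms are deterministic and parallel, unlike ours. They read the whole matrix in every iteration, and so do not give \eqref{eq:st}.

The only earlier proof of \eqref{eq:st} that we know is the one in \cite{ST18}. It runs a primal-dual proximal point method, bounds the effect of solving the subproblems inexactly, and solves each subproblem by a linearly convergent coordinate method. This is done twice, in the Euclidean norm and in a diagonal norm, to get the two sides of $\min(n,s)$. The flow theorem uses a third algorithm, a randomized mirror prox method. Its simplex variable is maintained by Taylor approximations organized in a binomial heap, and a related data structure appears in \cite{CJST20} for matrix games in other geometries. One process replaces all three algorithms here (Table~\ref{tab:compare}).

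\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
\textbf{Source} & \textbf{Method} & \textbf{Coefficient of $1/\eps$}\\
\hline\hline
\cite{She17,CST21,JT23} & Area-convex regularizer & $m$\\
\hline
\cite[Section 3]{ST18} & Proximal point, Euclidean norm & $n+\sqrt{ms}$\\
\cite[Section 3]{ST18} & Proximal point, diagonal norm & $\sqrt{mn}$\\
\cite[Section 5]{ST18} & Randomized mirror prox & $n+\sqrt{ns}$\\
\hline
This paper & Coordinate steps at random times & $\sqrt{ns}$\\
\hline
\end{tabular}
\caption{Runtimes when $n\le m$ and $c,\norm{A}_\infty=\tO(1)$, up to logarithmic factors and an additive $m$.}
\label{tab:compare}
\end{table}

\noindent{\bf Coordinate methods.}
Most of our ingredients are known. From \cite{ST18} we take the central idea of sampling coordinates by their \emph{local} smoothness, the estimate of that smoothness, and the device of sampling a row and then a column. Accelerated coordinate descent is due to Nesterov \cite{Nes12}, and Lee and Sidford \cite{LS13} made its steps cheap by a change of variables. Separable constraints were handled in \cite{FR15,QR16} by showing that the output is a convex combination of feasible iterates. Lemma~\ref{lem:box} is a version of that argument. Accelerated coordinate methods were applied to an unnormalized exponential penalty by Allen-Zhu and Orecchia \cite{AO15}, for packing linear programs, and were combined with a decreasing smoothing parameter in \cite{ATFC17}. Recent unconstrained methods let the curvature bounds depend on the optimality gap \cite{Lob26,PMADG26}.

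\smallskip
\noindent{\bf Steps at random times.}
Even et al.\ \cite{EBB21} showed that acceleration, including its coordinate version, is easier to analyze when gradient steps are taken at the times of a Poisson process. They also observed that such a process can be simulated exactly. We follow this approach, with rates that depend on the state. Our simulation is the next reaction method of chemical kinetics \cite{GB00,And07}.

What we add is a way to combine state-dependent sampling with acceleration and a box constraint. The momentum follows a deterministic schedule, and only the sampling rate adapts to the curvature. Section~\ref{ssec:idea} explains this.

\smallskip
\noindent{\bf Maximum flow.}
The reduction from flows to regression comes from \cite{She13,KLOS14}. We use it with the nearly linear time constructions of \cite{Pen16,LRW25}. Exact maximum flows can now be computed in time $m^{1+o(1)}$ \cite{CKL22}, so as a runtime Theorem~\ref{thm:flow} matters mainly when $\sqrt{ns}/\eps=\tO(m)$.

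\subsection{Organization}

\begin{itemize}
\item \textbf{Section~\ref{sec:overview}: Overview.} Notation, one fact about jump processes, and the idea of the proof.
\item \textbf{Section~\ref{sec:regression}: Regression.} The algorithm and the proof of Theorem~\ref{thm:main}.
\item \textbf{Section~\ref{sec:flow}: Maximum flow.} The deduction of Theorem~\ref{thm:flow}.
\end{itemize}

\section{Overview}
\label{sec:overview}

\subsection{Basic definitions}
\label{ssec:defs}

\noindent{\bf Notation.}
We index rows by $i\in[n]$ and columns by $j\in[m]$. The norm $\norm{A}_\infty$ equals $\max_i\norm{A_{i:}}_1$, where $A_{i:}$ is row $i$. Inequalities between vectors are entrywise, and $\ones$ is the all-ones vector. We write $\mathrm{clip}(a)$ for the point of $[-1,1]$ nearest to $a$. Following \cite{ST18}, we assume $n\le\nnz(A)$, where $\nnz(A)\le mc$ counts the nonzero entries.

\smallskip
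\noindent{\bf Runtimes.}
Real arithmetic, evaluating $\exp$ or $\log$, and drawing a uniform number from $[0,1]$ each take unit time. The notation $\tO$ hides factors polylogarithmic in $m$, $n$, $\norm{A}_\infty/\eps$ and the inverse failure probability.

\smallskip
\noindent{\bf Jump processes.}
The state $\omega$ of a jump process includes a time $t\le T$. Between jumps it follows a deterministic path, called the \emph{drift}. A jump of type $j$ occurs at rate $r_j(\omega)$ and instantly changes the state to $\omega^{(j)}$. Precisely, starting from a state at time $t_0$, evaluate the rates along the drift, where they are assumed continuous, and put
\[S(t):=\exp\Big(-\int_{t_0}^t\sum_j r_j\Big).\]
The next jump has type $j$ and time $t$ with density $S(t)r_j(t)$. With the remaining probability $S(T)$, the process drifts until time $T$ and stops.

For a function $\Psi$ of the state, let $\dot\Psi$ be its derivative along the drift, let $\Psi^{(j)}(\omega):=\Psi(\omega^{(j)})$, and define its expected rate of change
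\[\gen\Psi:=\dot\Psi+\sum_j r_j\big(\Psi^{(j)}-\Psi\big).\]
Let $\omega_0$ be the initial state. Let $\omega_k$ be the state just after the $k$th jump, or the state at time $T$ if there are fewer than $k$ jumps. We need the following standard form of Dynkin's formula.

\begin{fact}
\label{fact:dynkin}
If $\Psi\ge0$ is continuously differentiable and $\gen\Psi\le0$, then $\E\,\Psi(\omega_k)\le\Psi(\omega_0)$ for all $k$.
\end{fact}
\begin{proof}
Condition on $\omega_k$, let $t_0$ be its time, and evaluate all functions along the drift from $\omega_k$. Since $\frac{d}{dt}(S\Psi)=S\dot\Psi-S\sum_jr_j\Psi$, the conditional expectation of $\Psi(\omega_{k+1})$ is
\[S(T)\Psi(T)+\int_{t_0}^TS\sum_jr_j\Psi^{(j)}\,dt=\Psi(\omega_k)+\int_{t_0}^TS\,\gen\Psi\,dt\le\Psi(\omega_k).\qedhere\]
\end{proof}

\subsection{Overview of the algorithm}
\label{ssec:idea}

This subsection is only motivation, and the proofs do not rely on it.

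\smallskip
\noindent{\bf An ideal dynamics.}
After guessing $\OPT$, we need to nearly satisfy a system $Ax\le b$ that has a solution $x^*$ in the box. Give row $i$ the weight $w_i=\frac1n\exp([Az-tb]_i)$, and let $g=A^\top w$. Ignoring the box, the dynamics $\dot z=x$, $\dot x=-sg$ never increases
\[\Phi=\sum_iw_i+\frac1{2s}\norm{x-x^*}_2^2.\]
So the weights stay bounded, and $z/t$ violates each constraint by only $O(\log(n)/t)$. The weights are never normalized, which is why the implementation will be easy.

\smallskip
\noindent{\bf Paying for jumps with momentum.}
To get an algorithm, we move $x_j$ only at random times, at some rate $r_j$, by the step $\delta=-sg_j/r_j$. Compared with the ideal dynamics, such a jump adds an error of at most $|g_j\delta|/r_j$ to $\Phi$. We pay for it by also adding a momentum term $\tau_j\delta$ to $z_j$. To first order this lowers the total weight by $\tau_j|g_j\delta|$, and the curvature of the exponential takes back part of that gain. A rate of $1/\tau_j$ would be enough if there were no curvature. To cover the curvature, we add to the rate a multiple of $\sum_i|A_{ij}|w_i$. These extra rates sum to at most a multiple of $\Phi$, so $\Phi$ also bounds the number of jumps.

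\smallskip
\noindent{\bf Keeping the output in the box.}
Clipping keeps $x$ in the box, but the output is $z/t$. This is an average of past values of $x$, coordinate by coordinate, provided that $\tau_j$ grows no faster than $t$. Accelerated coordinate methods usually tie the momentum to the inverse of the sampling probability. When that probability fluctuates, the averaging property can fail, and this was the error in the conference version of \cite{ST18}. We instead fix $\tau_j$ in advance as a function of time.

\section{Minimizing $\norm{Ax-b}_\infty$ over a box}
\label{sec:regression}

\subsection{Constructing the process}

We first treat a system of inequalities $Ax\le b$ with $\norm{A}_\infty=1$. Fix $s>0$ and $\eps\in(0,1]$, and set
\[d_j:=\max_i|A_{ij}|,\qquad\kappa:=\Big(s\sum_jd_j\Big)^{1/2},\qquad T:=\frac{\log(16n)}{\eps}.\]

\begin{definition}[Coordinate process]
\label{def:process}
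The state consists of a time $t\in[1,T]$, vectors $x\in[-1,1]^m$ and $z\in\R^m$, and the number $N$ of jumps so far. Initially $t=1$, $x=z=0$ and $N=0$. In any state, let
\begin{gather}
w_i:=\frac1n\exp\big([Az-tb]_i\big),\qquad g_j:=\sum_iA_{ij}w_i,\qquad\ell_j:=\sum_i|A_{ij}|w_i,\notag\\
\frac1{\tau_j}:=\frac1t+\frac{sd_j}{\kappa},\qquad r_j:=\frac1{\tau_j}+\kappa\ell_j.\label{eq:rates}
\end{gather}
Between jumps, $x$ is constant and $\dot z=x$. A jump of type $j\in[m]$ occurs at rate $r_j$ and performs
\[\delta:=\mathrm{clip}\Big(x_j-\frac{sg_j}{r_j}\Big)-x_j,\qquad x_j\gets x_j+\delta,\qquad z_j\gets z_j+\tau_j\delta.\]
At time $T$ the process outputs $\bar x:=z/T$.
\end{definition}

\begin{lemma}[Feasibility]
\label{lem:box}
The output $\bar x$ lies in $[-1,1]^m$.
\end{lemma}
\begin{proof}
We claim that $|z_j-\tau_jx_j|\le t-\tau_j$ at all times. This holds initially because $\tau_j\le t$, and a jump changes neither side. Between jumps, $\dot\tau_j=\tau_j^2/t^2\le1$. So the derivative $(1-\dot\tau_j)x_j$ of $z_j-\tau_jx_j$ is at most $1-\dot\tau_j$ in absolute value, and $1-\dot\tau_j$ is the derivative of $t-\tau_j$. This proves the claim, and hence $|z_j|\le t$.
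\end{proof}

\subsection{Bounding the potential}

In this subsection, assume that some $x^*\in[-1,1]^m$ satisfies $Ax^*\le b$ and $\norm{x^*}_2^2\le s$. Define
\[\Phi:=\sum_iw_i+\frac1{2s}\norm{x-x^*}_2^2.\]

\begin{lemma}[Potential inequality]
\label{lem:potential}
In every state, $\gen\Phi\le0$.
\end{lemma}
\begin{proof}
Along the drift, since $w\ge0$ and $Ax^*\le b$,
\[\dot\Phi=\inprod{w}{Ax-b}\le\inprod{w}{A(x-x^*)}=\sum_jg_j(x_j-x_j^*).\]
It therefore suffices to show that $\Phi^{(j)}-\Phi\le g_j(x_j^*-x_j)/r_j$ for each $j$.

Let $\delta$ be the step taken by a jump of type $j$. Since $x_j+\delta$ is the projection of $x_j-sg_j/r_j$ onto $[-1,1]$,
\begin{equation}
\label{eq:proj}
\Big(\frac\delta s+\frac{g_j}{r_j}\Big)(x_j+\delta-\xi)\le0\qquad\text{for all }\xi\in[-1,1].
\end{equation}
By \eqref{eq:proj} with $\xi=x_j^*$, the quadratic term of $\Phi$ changes by
\begin{equation}
\label{eq:quad}
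\frac\delta s(x_j+\delta-x_j^*)-\frac{\delta^2}{2s}\;\le\;\frac{g_j(x_j^*-x_j)}{r_j}-\frac{g_j\delta}{r_j}.
\end{equation}

The jump multiplies $w_i$ by $\exp(\tau_jA_{ij}\delta)$. By \eqref{eq:rates} we have $\tau_jd_j\le\kappa/s$ and $|\delta|\le s\ell_j/r_j\le s/\kappa$, so $|\tau_jA_{ij}\delta|\le1$. Now $e^a\le1+a+a^2$ for $|a|\le1$, and $\sum_iA_{ij}^2w_i\le d_j\ell_j$. Thus $\sum_iw_i$ changes by at most
\begin{equation}
\label{eq:weights}
\tau_jg_j\delta+\tau_j^2d_j\ell_j\delta^2\;\le\;\tau_j\Big(g_j\delta+\kappa\ell_j\frac{\delta^2}{s}\Big)\;\le\;\tau_jg_j\delta\Big(1-\frac{\kappa\ell_j}{r_j}\Big)\;=\;\frac{g_j\delta}{r_j}.
\end{equation}
The first step uses $\tau_jd_j\le\kappa/s$. The second uses $\delta^2/s\le-g_j\delta/r_j$, which is \eqref{eq:proj} with $\xi=x_j$. The last is the definition of $r_j$. Adding \eqref{eq:quad} and \eqref{eq:weights} finishes the proof.
\end{proof}

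\begin{lemma}[Accuracy and number of jumps]
\label{lem:run}
With probability at least $1/2$, the process makes at most $K:=4(m\log T+5\kappa T)$ jumps and its output satisfies $A\bar x\le b+\eps\ones$.
\end{lemma}
\begin{proof}
Since $b\ge Ax^*\ge-\ones$, initially $\Phi\le e+\frac12<4$. Since $\norm{A}_\infty=1$, the total rate satisfies
\[\sum_jr_j=\frac mt+\kappa+\kappa\sum_i\norm{A_{i:}}_1w_i\le\frac mt+\kappa(1+\Phi).\]
Hence the nonnegative function $\Psi:=N+m\log(T/t)+\kappa(T-t)(1+\Phi)$ has
\[\gen\Psi=\sum_jr_j-\frac mt-\kappa(1+\Phi)+\kappa(T-t)\,\gen\Phi\le0.\]
Initially $\Psi\le K/4$, so Fact~\ref{fact:dynkin} gives $\E\,N(\omega_k)\le K/4$ for all $k$. Letting $k\to\infty$, the expected total number of jumps is at most $K/4$. In particular the process reaches time $T$ almost surely. Fact~\ref{fact:dynkin} applied to $\Phi$, with Fatou's lemma, then gives $\E\,\Phi\le4$ at time $T$.

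By Markov's inequality, with probability at least $1/2$ the final state has both $N\le K$ and $\Phi\le16$. In that case every $w_i\le16$, which says that $T[A\bar x-b]_i\le\log(16n)=\eps T$.
\end{proof}

\subsection{Cheap jumps for column-sparse matrices}

\begin{lemma}[Exact simulation]
\label{lem:simulate}
If each column of $A$ has at most $c$ nonzero entries, the process can be simulated exactly in time $O(mc)$, plus $O(c\log(m+n))$ per jump.
\end{lemma}
\begin{proof}
{\bf Maintaining the state.}
Store $x$, $q:=z-tx$, $v:=Ax-b$ and $y:=Aq$. These are constant between jumps. Since $w_i=\frac1n\exp(y_i+tv_i)$, we can compute $g_j$, $r_j$ and $\delta$ at any given time with $O(c)$ operations. A jump adds $\delta$ to $x_j$ and $(\tau_j-t)\delta$ to $q_j$, so it changes at most $c$ entries of each of $v$ and $y$.

\smallskip
\noindent{\bf Finding the next jump.}
Give column $j$ two clocks, with rates $1/t$ and $sd_j/\kappa$. Each triggers a jump of type $j$ when it rings. Give row $i$ one clock, with rate $\kappa\norm{A_{i:}}_1w_i$. When it rings, it triggers a jump of type $j$ with probability $|A_{ij}|/\norm{A_{i:}}_1$, sampled by binary search in precomputed prefix sums. The rates that lead to type $j$ add up to $r_j$.

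To set a clock of rate $\rho$ at time $t_0$, draw an independent exponential variable $E$ of mean $1$, and schedule the ring for the time $t$ at which $\int_{t_0}^t\rho=E$. For $\rho(t)=1/t$ this time is $t_0e^E$. Every other rate has the form $\rho(t)=\rho_0e^{\beta(t-t_0)}$, and the time is
\[t_0+\frac1\beta\log\Big(1+\frac{\beta E}{\rho_0}\Big).\]
This is read as $t_0+E/\rho_0$ if $\beta=0$, and as $\infty$ if $\rho_0=0$ or the logarithm is undefined. A clock of rate $\rho$ is then the first to ring, at time $t$, with density $S(t)\rho(t)$. So the next jump has the law required in Section~\ref{ssec:defs}.

Given the history up to a ring, the unspent parts of the other clocks' exponential variables are again independent exponentials of mean $1$, by memorylessness. So after a jump of type $j$, we need only reset the clock that rang and the clocks whose rate function changed. The latter belong to the at most $c$ rows with $A_{ij}\ne0$. Keeping the $2m+n$ ring times in a binary heap gives the stated cost.
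\end{proof}

\subsection{Putting the pieces together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Divide $A$, $b$ and $\eps$ by $\norm{A}_\infty$, and write $h(x):=\norm{Ax-b}_\infty$. Then $h(0)-1\le\OPT\le h(0)$, so we may assume $\eps\le1$. The condition $h(x)\le\theta$ is the system
\[\begin{pmatrix}A\\-A\end{pmatrix}x\le\begin{pmatrix}b+\theta\ones\\-b+\theta\ones\end{pmatrix}.\]
Its matrix has $2n$ rows, at most $2c$ nonzero entries per column, and the same $d_j$ as $A$. We have $d_j\le1$ and $\sum_jd_j\le\sum_{i,j}|A_{ij}|\le n$, so $\kappa\le\sqrt{s\min(m,n)}$.

To \emph{test} $\theta$, run the process on this system $k$ times independently with accuracy $\eps/2$, abandoning any run that exceeds $K$ jumps. The test passes if some output has $h(\bar x)\le\theta+\eps/2$. All outputs lie in the box by Lemma~\ref{lem:box}. If $\theta\ge\OPT$, then $x^*$ solves the system, so by Lemma~\ref{lem:run} the test fails with probability at most $2^{-k}$. By Lemma~\ref{lem:simulate}, a test takes time $k\cdot\tO(mc+c\kappa/\eps)$.

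Start with $[\theta_-,\theta_+]=[h(0)-1,h(0)]$ and $\hat x=0$, and bisect $\lceil\log_2(2/\eps)\rceil$ times. If the midpoint passes, it becomes $\theta_+$ and the point found becomes $\hat x$. Otherwise it becomes $\theta_-$. We always have $h(\hat x)\le\theta_++\eps/2$. For a logarithmic $k$, a union bound shows that with high probability $\theta_-\le\OPT$ throughout. At the end $\theta_+-\theta_-\le\eps/2$, so $h(\hat x)\le\OPT+\eps$. Undoing the scaling gives the runtime.
\end{proof}

\section{Approximating maximum flow}
\label{sec:flow}

\subsection{Flow preliminaries}

We may assume the graph is connected. Let $V$ be its vertex set, $B$ its signed vertex-edge incidence matrix, and $U$ the diagonal matrix of capacities. A \emph{demand} is a vector $\sigma\in\R^V$ whose entries sum to zero. A flow $f$ \emph{routes} $\sigma$ if $Bf=\sigma$, and its \emph{congestion} is $\norm{U^{-1}f}_\infty$. For $C\subseteq V$, let $\sigma(C)$ be the total demand in $C$, and let $u(\partial C)$ be the total capacity of the edges with exactly one end in $C$.

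We use two published results. They play the role that \cite{Pen16} plays in \cite{ST18}, and neither involves $\eps$.

\begin{theorem}[\cite{LRW25,Pen16}]
\label{thm:tools}
Each of the following can be done with high probability in time $\tO(m)$.
\begin{enumerate}
\item \textup{\cite{LRW25}} Compute a family $\mathcal C$ of vertex sets, the union of $O(\log n)$ partitions of $V$, such that every demand $\sigma$ with $|\sigma(C)|\le u(\partial C)$ for all $C\in\mathcal C$ can be routed with congestion $\alpha=O(\log^{10}n)$.
\item \textup{\cite{Pen16}} Given a demand, route it with at most twice the minimum possible congestion.
\end{enumerate}
\end{theorem}

\subsection{From regression to flows}

The following argument is the reduction of \cite{She13}.

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
Define a matrix $R$ by $[R\sigma]_C:=\sigma(C)/u(\partial C)$ for $C\in\mathcal C\setminus\{V\}$, and let $A:=RBU$. Row $C$ of $A$ has entry $\pm u_e/u(\partial C)$ for each edge $e$ leaving $C$, and is zero elsewhere. So $\norm{A}_\infty=1$, there are $O(n\log n)$ rows, each column has $O(\log n)$ nonzero entries, and $A$ can be written down in time $\tO(m)$.

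Let $\chi$ be the unit demand from source to sink, and let $F$ be the maximum flow value. Let $x^*$ be the congestion vector of a maximum flow with $\norm{x^*}_2^2\le s$. To test a value $\lambda>0$, run the algorithm of Theorem~\ref{thm:main} with $b=\lambda R\chi$ and accuracy $\eps/(4\alpha)$. Accept $\lambda$ if the output $x$ satisfies
\begin{equation}
\label{eq:accept}
\norm{R(\lambda\chi-BUx)}_\infty\le\frac{\eps}{4\alpha}.
\end{equation}
Because long runs are abandoned, a test takes time $\tO(m+\sqrt{ns}/\eps)$ for every $\lambda$. If $\lambda\le F$, then $(\lambda/F)x^*$ lies in the box, has zero residual, and has squared norm at most $s$. So $\lambda$ is accepted with high probability.

The minimum congestion for $\chi$ is $1/F$, so part 2 of Theorem~\ref{thm:tools} gives $F_0$ with $F_0\le F\le2F_0$. Test $F_0$ and bisect $[F_0,2F_0]$, keeping the lower endpoint accepted and the upper endpoint at least $F$. After $\lceil\log_2(2/\eps)\rceil$ steps we have an accepted $\lambda\ge(1-\eps/2)F$, with its vector $x\in[-1,1]^m$.

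By \eqref{eq:accept} and part 1, the demand $\lambda\chi-BUx$ can be routed with congestion $\eps/4$. Part 2 finds a flow $f'$ that routes it with congestion at most $\eps/2$. Then $(Ux+f')/(1+\eps/2)$ is a feasible flow from source to sink, of value $\lambda/(1+\eps/2)\ge(1-\eps)F$.
\end{proof}

\end{document}
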